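\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1in,right=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\zt}{\mathbb Z_2}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}
\title[The Morava $K$-theory of real Grassmannians]{The Morava $K$-theory of the real Grassmannians $\Gr_d(\R^m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the 2-primary Morava $K$-groups, periodic and connective, of every real Grassmannian. This proves the conjecture of Kuhn and Lloyd, which gives their dimension and says that the Atiyah-Hirzebruch spectral sequence collapses after its first possible differential. The main step is a basis for the mod 2 cohomology which is adapted to all of the Milnor primitives at once.
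\end{abstract}
\maketitle

\section{Introduction}

Let $G=\Gr_d(\R^m)$ be the Grassmannian of $d$-planes in $\R^m$, and let $K(n)$ be the $n$th Morava $K$-theory at the prime 2. In \cite{KL}, Kuhn and Lloyd took up the calculation of $K(n)^*(G)$. They showed that the Atiyah-Hirzebruch spectral sequence (AHSS) has no differentials if $m\le2^{n+1}$. For larger $m$, they applied their chromatic fixed point theory (\cite{KL2}) to an action of the cyclic group of order 4 on $G$. The outcome was that, if $n\ge1$ and $m=2^{n+1}-\eps+2l$ with $\eps\in\{0,1\}$ and $l\ge0$, then
\begin{equation}\label{lower}
\dim_{K(n)^*}K(n)^*(G)\ \ge\ \sum_i\binom{2^{n+1}-\eps}{d-2i}\binom li.
\end{equation}
There is also an upper bound. We write $H^*$ for cohomology with coefficients in $\zt=\mathbb Z/2$, and $Q_n$ for the Milnor primitive of degree $2^{n+1}-1$. The first possible differential in the AHSS is $v_nQ_n$, and so
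\begin{equation}\label{upper}
\dim_{K(n)^*}K(n)^*(G)\ \le\ \dim H_*(H^*G;Q_n).
\end{equation}
Kuhn and Lloyd conjectured that (\ref{lower}) and (\ref{upper}) are always equalities. They proved this for $d\le2$ and checked many other cases by computer. We know of no further progress.

We prove the conjecture for all $d$, $m$, and $n$, and we find the gradings of the classes as well (Theorem \ref{main}). The inequality (\ref{lower}) is the only result of \cite{KL} that the proof uses.

The analogous statement for $Q_0$ is the classical fact, going back to Ehresmann (\cite{E}), that the torsion in the integral homology of $G$ has order 2. The limiting case $BO(d)$ is known from work of Wilson (\cite{W}), Kono and Yagita (\cite{KY}), and Kitchloo and Wilson (\cite{KW}). There one can calculate with monomial symmetric functions, but these fit poorly with the relations in $H^*G$. The Schubert classes fit the relations, and Lenart (\cite{L}) found how $Q_n$ acts on them, but the rank of the resulting matrix is not apparent.

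Our approach shares some features with the treatment of $H^*(K(\zt,2))$ by Davis and Wilson in \cite{DW}. They write a monomial as a perfect square times a square-free part, and so arrange most monomials into tensor products of two-element $Q_i$-free complexes. They then identify what remains by counting, without writing it out. We too use generators that are squares times square-free parts, and a count spares us from ever straightening a relation. To make the count effective, we first deform $H^*G$ so that the roots of its defining polynomial separate into pairs. This is a form of localization in equivariant cohomology, and it is an algebraic counterpart of the group action in \cite{KL}.

The basis is constructed in Section \ref{basissec}. In Section \ref{kossec}, we use it to filter $H^*G$ by Koszul complexes and deduce the conjecture. Section \ref{connsec} gives the connective Morava $K$-theory of $G$ and, unless $d$ and $m$ are both even, a splitting of $ku\wedge G_+$.

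\section{The basis $\cB$}\label{basissec}

Write $m=2r+\eps$ with $r\ge1$ and $\eps\in\{0,1\}$, and let $0\le d\le m$. We begin with some standard facts about symmetric polynomials.

For $0\le k\le M$, let $\Sym(k,M)$ be the space of symmetric polynomials over $\zt$ in $k$ variables which have degree at most $M-k$ in each variable. The Schur polynomials of the partitions fitting in a $k\times(M-k)$ box form a basis. So do the monomials in the elementary symmetric polynomials $e_1,\ldots,e_k$ with at most $M-k$ factors. The Poincar\'e polynomial is the Gaussian coefficient $\gb Mkt$. It is palindromic, so the mean degree of a homogeneous basis is $k(M-k)/2$.

Let $B$ be a commutative $\zt$-algebra, and let $\Pi\in B[X]$ be monic of degree $M$. We denote by $R_k(\Pi)$ the ring of symmetric polynomials over $B$ in $x_1,\ldots,x_k$, modulo the coefficients of the remainder when $\Pi$ is divided by $(X+x_1)\cdots(X+x_k)$. This is the universal ring over which $\Pi$ has a monic factor of degree $k$, and it commutes with base change. Borel's description of the cohomology of $G$ is $H^*G=R_d(X^m)$, with $B=\zt$, $|x_k|=1$, and $w_k=e_k$.

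\begin{lem}\label{symlem}
(a) The map $B\otimes\Sym(k,M)\to R_k(\Pi)$ is bijective.

(b) Let $z_1,\ldots,z_M$ be distinct elements of a field $\Omega$ of characteristic $2$. Evaluation identifies $\Omega\otimes\Sym(k,M)$ with the space of $\Omega$-valued functions on the $k$-element subsets of $\{z_1,\ldots,z_M\}$.
\end{lem}
\begin{proof}
The universal case of (a) is the Leray-Hirsch theorem for $BO(k)\times BO(M-k)\to BO(M)$. For (b), evaluate the Schur polynomials on a subset and multiply by the Vandermonde determinant of that subset. The results are the $k\times k$ minors of the Vandermonde matrix of $z_1,\ldots,z_M$. They form its $k$th exterior power, which is invertible.
\end{proof}

Let $\Lambda=H^*BO(d)$ be the ring of symmetric polynomials in $x_1,\ldots,x_d$. For $a\ge0$, define a derivation of $\Lambda$ of degree $2a+2\eps-1$ by
$$D_a=\sum_{k=1}^dx_k^{2a+2\eps}\frac{\partial}{\partial x_k}.$$
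These are among the differential operators studied by Wood (\cite{Wood}). They annihilate squares. They also commute and satisfy $D_a^2=0$, since $[D_a,D_b]$ and $D_a^2$ are derivations which vanish on each $x_k$. For a finite set $L$, we write $D_L=\prod_{a\in L}D_a$. Most of the $D_a$ are not Steenrod operations, but
\begin{equation}\label{QD}Q_n=D_{2^n-\eps}.\end{equation}

Call an integer $j\ge0$ {\it admissible} if
$$d=j+2i+e\qquad\text{with}\qquad 0\le i\le r-j,\quad 0\le e\le\eps.$$
The integers $i$ and $e$ are determined by $j$, and we use these letters only in this sense whenever $j$ is given. For admissible $j$, let $V_j\subset\Lambda$ be spanned by the monomials which are products of at most $r-j-i$ of the classes $w_2^2,w_4^2,\ldots,w_{2i}^2$, with repetition allowed. Its Poincar\'e polynomial is $\gb{r-j}i{t^4}$. If $h$ is a symmetric polynomial in $j$ variables, put
$$[h]_j=\sum_{k_1<\cdots<k_j}x_{k_1}\cdots x_{k_j}\,h(x_{k_1}^2,\ldots,x_{k_j}^2)\in\Lambda.$$

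\begin{thm}\label{basisthm}
The operators $D_a$ act on $H^*G$. A basis $\cB$ for $H^*G$ is given by the classes
$$D_L(\pi\,[h]_j),$$
where $j$ is admissible, $\pi$ is a monomial in $V_j$, $h$ runs over a homogeneous basis for $\Sym(j,r)$, and $L\subset\{0,\ldots,j-1\}$.
\end{thm}

For example, let $G=\Gr_2(\R^5)$, so that $D_0=Q_0$ and $D_1=Q_1$. The ten elements of $\cB$ are
$$\begin{array}{ll}
j=0:&1,\ \ w_2^2,\\
j=1:&x_1^k+x_2^k\ \text{ for }1\le k\le4,\\
j=2:&w_2,\ \ Q_0w_2,\ \ Q_1w_2,\ \ Q_0Q_1w_2.
\end{array}$$

\begin{proof}[Proof of Theorem \ref{basisthm}]
Let $B=\zt[b_1,\ldots,b_r]$ with $|b_k|=2k$, and set
$$P(Y)=Y^r+b_1Y^{r-1}+\cdots+b_r,\qquad W=R_d(X^\eps P(X^2)).$$
By Lemma \ref{symlem}(a), $W$ is a free graded $B$-module of rank $\binom md$, and setting all $b_k=0$ gives $H^*G$. We extend $D_a$ and $[-]_j$ $B$-linearly, and regard $\cB$ as a family of polynomials in $B\otimes\Lambda$. We will show that its image is a basis for $W$.

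We first define some evaluation maps. Let $\Omega=\zt(\alpha_1,\ldots,\alpha_r)$ be a field of rational functions, and embed $B$ in $\Omega$ so that $P(Y)=\prod_u(Y+\alpha_u^2)$. For $S\subset\{1,\ldots,r\}$, let
$$E_S=\Omega[\xi_u:u\in S]/(\xi_u^2+\alpha_u^2).$$
It has a basis of products $\xi_U=\prod_{u\in U}\xi_u$ for $U\subset S$. The operators $\partial_u=\partial/\partial\xi_u$ are defined on $E_S$, and we let $D_a$ act on $E_S$ by
\begin{equation}\label{Dgen}D_a=\sum_{u\in S}\alpha_u^{2a+2\eps}\partial_u.\end{equation}
Suppose that $j$ is admissible, and that $S$ and $T$ are disjoint subsets of $\{1,\ldots,r\}$ with $|S|=j$ and $|T|=i$. Define $\ev_{S,T}:B\otimes\Lambda\to E_S$ by substituting for $x_1,\ldots,x_d$ the list
$$\xi_u\ \ (u\in S),\qquad \alpha_u,\alpha_u\ \ (u\in T),\qquad 0\ \ (\text{if }e=1).$$
The polynomial $\prod(X+x_k)$ becomes a divisor of $X^\eps P(X^2)$, so $\ev_{S,T}$ factors through $W$. It also commutes with $D_a$. Indeed, the two variables set equal to $\alpha_u$ make equal contributions to $D_af$ when $f$ is symmetric, and these cancel. A variable set equal to 0 contributes nothing, since then $\eps=1$.

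Together these maps give $\ev:W\to\cE=\prod_{(S,T)}E_S$. Write $\xi_{S,T,U}$ for the element $\xi_U$ in the factor indexed by $(S,T)$, and give it {\it weight}
$$(d+1)|U|-|S|.$$
Since $0\le|S|\le d$, the weight determines $|U|$ and $|S|$, and a smaller $|U|$ always means a smaller weight. Each $D_a$ lowers weight by exactly $d+1$.

We now find leading terms. Let $\pi$ be a monomial in $V_j$, and let $h$ be any symmetric polynomial over $B$ in $j$ variables. Since $\pi$ is a square, $\pi(S,T):=\ev_{S,T}(\pi)$ lies in $\Omega$. For $|S|=j$, write $h(S)$ for the value of $h$ on $\{\alpha_u^2:u\in S\}$. We claim that
\begin{equation}\label{lead}
\ev(\pi[h]_j)=\sum_{\substack{(S,T)\\|S|=j}}\pi(S,T)\,h(S)\,\xi_{S,T,S}+\text{terms of smaller weight}.
\end{equation}
To see this, fix any pair $(S,T)$. Then $\ev_{S,T}([h]_j)$ is a sum over the ways of choosing $j$ entries of the list. The choices which include the entry 0 give 0. The choices which split some pair $\alpha_u,\alpha_u$ cancel in twos, by interchanging the members of the first split pair. Each remaining choice consists of a subset $U\subset S$ and some whole pairs, and gives a scalar multiple of $\xi_U$. If it includes a pair, then $|U|<j$. If not, then $|U|=j\le|S|$, and $|S|=j$ only when $U=S$. This proves (\ref{lead}). Applying $D_L$, we find that the component of $\ev(D_L(\pi[h]_j))$ in weight
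\begin{equation}\label{wt}(d+1)(j-|L|)-j\end{equation}
is $\sum\pi(S,T)h(S)D_L\xi_{S,T,S}$, and that there is no component of larger weight.

Next we show that these leading terms, for the elements of $\cB$, are linearly independent over $\Omega$. Different values of $j$ involve different factors of $\cE$, so we may fix $j$. Suppose that
$$\sum_{\pi,h,L}\lambda_{\pi,h,L}\,\pi(S,T)\,h(S)\,D_L\xi_S=0\quad\text{in }E_S$$
for all $(S,T)$ with $|S|=j$. The matrix $(\alpha_u^{2a+2\eps})$, with $u\in S$ and $0\le a<j$, is invertible. Thus $D_0,\ldots,D_{j-1}$ generate the same exterior algebra as the $\partial_u$, and $E_S$ is free over it on $\xi_S$. The $D_L\xi_S$ are therefore independent, and the relation holds for each $L$ separately. Now fix $S$. From
$$\ev_{S,T}\Bigl(\sum_kw_k^2t^k\Bigr)=\prod_{u\in S}(1+\alpha_u^2t)\prod_{u\in T}(1+\alpha_u^4t^2)$$
we see that $\ev_{S,T}(w_{2k}^2)$ is $e_k(\alpha_u^4:u\in T)$ plus a linear combination of $1,e_1,\ldots,e_{k-1}$ in the same variables, with coefficients depending only on $S$. Such a change of variables preserves the span of the monomials with at most $r-j-i$ factors. By Lemma \ref{symlem}(b), applied to the $\alpha_u^4$ with $u\notin S$, the functions $T\mapsto\pi(S,T)$ are independent. Hence $\sum_h\lambda_{\pi,h,L}h(S)=0$ for all $\pi$, $L$, and $S$. Applying Lemma \ref{symlem}(b) to the $\alpha_u^2$ shows that all $\lambda_{\pi,h,L}$ are 0.

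It follows that $\cB$ is linearly independent over $B$ in $W$. We prove that it spans by counting its elements and adding up their degrees. For a given $j$ there are $N_{i,j}=2^j\binom rj\binom{r-j}i$ elements. With $d'=j+2i$, their mean degree is
$$2i(r-j-i)+\bigl(j+j(r-j)\bigr)+\tfrac12\sum_{a=0}^{j-1}(2a+2\eps-1)=\tfrac12d'(2r-d')+\eps j.$$
The three terms on the left come from $\pi$, $[h]_j$, and $D_L$. We have the identities
$$\sum_{i,j}N_{i,j}z^{j+2i}=(1+z)^{2r},\qquad\sum_{i,j}jN_{i,j}z^{j+2i}=2rz(1+z)^{2r-2},$$
$$\sum_k\tfrac12k(M-k)\binom Mkz^k=\binom M2z(1+z)^{M-2}.$$
Since $d=d'+e$ with $0\le e\le\eps$, the first of these shows that $\cB$ has $\binom md$ elements. The sum of their degrees is the coefficient of $z^d$ in
$$(1+z)^\eps\Bigl(\binom{2r}2+2r\eps\Bigr)z(1+z)^{2r-2}=\binom m2z(1+z)^{m-2},$$
which is $\frac12d(m-d)\binom md$. This is also the sum of the degrees of a homogeneous $B$-basis for $W$. So the square matrix which expresses $\cB$ in such a basis has a determinant which is homogeneous of degree 0. The determinant is nonzero by independence, and hence equals 1. Thus $\cB$ is a basis for $W$, and so for $H^*G$.

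Finally, $\ev$ is injective on $W$, because it takes $\cB$ to an independent set. The kernel of $B\otimes\Lambda\to W$ is therefore the kernel of a map which commutes with $D_a$. So $D_a$ acts $B$-linearly on $W$, and hence acts on $H^*G$.
\end{proof}

\section{Koszul complexes and $Q_n$-homology}\label{kossec}

Now let $n\ge1$ and $m=2^{n+1}-\eps+2l$ with $l\ge0$. Put
$$c=2^n-\eps,\qquad q=2^{n+1}-1.$$
Then $r=c+l$, and $Q_n=D_c$ has degree $q$. The elements of $\cB$ with $j>c$ visibly span a $Q_n$-free submodule. To handle the others, we express $D_c$ in terms of $D_0,\ldots,D_{j-1}$.

For admissible $j$, let $\Gamma_j$ be the ring of symmetric polynomials over $\zt$ in variables $y_1,\ldots,y_j$ of degree 2. Define $\rho_a,\sigma_a\in\Gamma_j$ by the congruences
\begin{equation}\label{rho}
Y^c\equiv\sum_{a=0}^{j-1}\rho_aY^a,\qquad Y^r\equiv\sum_{a=0}^{j-1}\sigma_aY^a\qquad\text{mod }(Y+y_1)\cdots(Y+y_j).
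\end{equation}
Thus $|\rho_a|=2(c-a)$ and $|\sigma_a|=2(r-a)$. By Lemma \ref{symlem}(a), we may identify $\Sym(j,r)$ with $\Gamma_j/(\sigma)=R_j(Y^r)$. Let
$$C_j=\Sigma^j\,\Gamma_j/(\sigma)\otimes E[D_0,\ldots,D_{j-1}],$$
where $E$ denotes an exterior algebra and $\Sigma^j$ raises degrees by $j$. We make $C_j$ a complex, with differential of degree $q$ given by multiplication by $\sum_a\rho_aD_a$.

\begin{prop}\label{filt}
Filter $H^*G$ by letting $F_\omega$ be the span of the elements of $\cB$ whose weight (\ref{wt}) is at most $\omega$. Then $Q_nF_\omega\subset F_{\omega-d-1}$, and the associated graded complex is isomorphic to $\bigoplus_jV_j\otimes C_j$, summed over admissible $j$.
\end{prop}
\begin{proof}
We work in the ring $W$ from the proof of Theorem \ref{basisthm}. The leading terms of the elements of $\cB$ are independent. So if $f\in W$ and all components of $\ev(f)$ have weight less than $\omega$, then $f$ is a $B$-linear combination of elements of $\cB$ of weight less than $\omega$.

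Let $\beta=D_L(\pi[h]_j)\in\cB$ have weight $\omega$. Using Lemma \ref{symlem}(a), choose $h_a\in B\otimes\Sym(j,r)$ equal to $\rho_ah$ in $R_j(P)$. If $|S|=j$, then $\prod_{u\in S}(Y+\alpha_u^2)$ divides $P$, and so $h_a(S)=\rho_a(S)h(S)$. Moreover, (\ref{rho}) gives $\alpha_u^{2c}=\sum_a\rho_a(S)\alpha_u^{2a}$ for $u\in S$. By (\ref{Dgen}), this means that $D_c=\sum_a\rho_a(S)D_a$ on $E_S$. It now follows from (\ref{lead}) that
$$D_c\beta+\sum_{a=0}^{j-1}D_aD_L(\pi[h_a]_j)$$
evaluates to terms of weight less than $\omega-d-1$. Hence it is a combination of elements of $\cB$ of weight less than $\omega-d-1$. On the other hand, $D_aD_L(\pi[h_a]_j)$ is 0 if $a\in L$, and is otherwise a combination of elements of $\cB$ of weight exactly $\omega-d-1$.

When we set all $b_k=0$, the element $h_a$ becomes the product $\rho_ah$ in $\Gamma_j/(\sigma)$. So $\beta\mapsto\pi\otimes h\otimes D_L$ is the desired isomorphism.
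\end{proof}

\begin{prop}\label{kos}
The homology of $C_j$ is $0$ if $j>c$. If $j\le c$, its Poincar\'e polynomial is
$$t^{j(j-1+2\eps)}\gb cj{t^2}\prod_{a=0}^{j-1}\bigl(1+t^{2(r-a)-q}\bigr).$$
\end{prop}
\begin{proof}
If $j>c$, then $Y^c$ is its own remainder in (\ref{rho}). The differential is multiplication by the exterior generator $D_c$, and the complex is acyclic.

Let $j\le c$. The ring $\Gamma_j$ is polynomial on $j$ generators, and its quotients $\Gamma_j/(\rho)=R_j(Y^c)$ and $\Gamma_j/(\sigma)=R_j(Y^r)$ are finite and nonzero. So $\rho_0,\ldots,\rho_{j-1}$ and $\sigma_0,\ldots,\sigma_{j-1}$ are both regular sequences. Indexing $D_L$ by the complement of $L$ exhibits $\Gamma_j\otimes E[D_0,\ldots,D_{j-1}]$ as the Koszul resolution of $\Gamma_j/(\rho)$. Therefore
$$H_*(C_j)\approx\operatorname{Tor}^{\Gamma_j}(\Gamma_j/(\rho),\Gamma_j/(\sigma)).$$
The element $D_0\cdots D_{j-1}$ of $C_j$ has degree $j(j-1+2\eps)$, and omitting $D_a$ changes the degree by $|\rho_a|-q$. So a class of internal degree $p$ in $\operatorname{Tor}_s$ has degree $j(j-1+2\eps)+p-sq$ in $C_j$.

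We compute this Tor from the Koszul resolution of $\Gamma_j/(\sigma)$ instead. Since $Y^c$ divides $Y^r$, every $\sigma_a$ lies in the ideal $(\rho)$, and so the differential vanishes after tensoring with $\Gamma_j/(\rho)$. What remains is $\Gamma_j/(\rho)$, with Poincar\'e polynomial $\gb cj{t^2}$, tensored with an exterior algebra on classes in $\operatorname{Tor}_1$ of internal degrees $2(r-a)$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $n\ge1$ and $m=2^{n+1}-\eps+2l$, with $\eps\in\{0,1\}$ and $l\ge0$. For $G=\Gr_d(\R^m)$,
$$\dim_{K(n)^*}K(n)^*(G)=\dim H_*(H^*G;Q_n)=\sum_i\binom{2^{n+1}-\eps}{d-2i}\binom li.$$
The AHSS has no differentials after $v_nQ_n$, so that $K(n)^*(G)\approx K(n)^*\otimes H_*(H^*G;Q_n)$ as $K(n)^*$-modules. The Poincar\'e polynomial of $H_*(H^*G;Q_n)$ is
\begin{equation}\label{PS}
\Phi(t)=\sum_jt^{j(j-1+2\eps)}\gb cj{t^2}\gb{r-j}{\lfloor(d-j)/2\rfloor}{t^4}\prod_{a=0}^{j-1}\bigl(1+t^{2(r-a)-q}\bigr),
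\end{equation}
where the sum is over admissible $j\le c$.
\end{thm}
\begin{proof}
By Propositions \ref{filt} and \ref{kos}, $\Phi(t)$ is the Poincar\'e polynomial of the homology of the associated graded complex. Elements with independent leading terms are independent, so in each degree the rank of $Q_n$ is at least the rank of the associated graded differential. Hence $\Phi(t)$ bounds the Poincar\'e polynomial of $H_*(H^*G;Q_n)$ from above, coefficient by coefficient.

The number $\Phi(1)=\sum_j2^j\binom cj\binom{r-j}i$ is the coefficient of $z^d$ in
\begin{align*}
(1+z)^\eps\sum_j\binom cj(2z)^j(1+z^2)^{r-j}&=(1+z)^{2c+\eps}(1+z^2)^{r-c}\\
&=(1+z)^{2^{n+1}-\eps}(1+z^2)^l.
\end{align*}
This coefficient is the right side of (\ref{lower}). Combining this with (\ref{lower}) and (\ref{upper}), we obtain
$$\Phi(1)\le\dim_{K(n)^*}K(n)^*(G)\le\dim H_*(H^*G;Q_n)\le\Phi(1).$$
All three are therefore equalities. Equality in the second says that there are no later differentials. Equality in the third says that the bound by $\Phi(t)$ is attained in every degree.
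\end{proof}

For example, take $n=2$ and $G=\Gr_3(\R^9)$, so that $r=4$, $c=3$, and $q=7$. The terms $j=0,1,2,3$ of (\ref{PS}) contribute $4$, $18$, $12$, and $8$ classes, for a total of $42=\binom73+\binom71$. They are distributed as follows.
$$\begin{array}{r|cccccccccccccccc}
\text{degree}&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
\text{classes}&1&0&1&1&2&2&4&4&5&5&5&4&4&2&1&1
\end{array}$$

\section{$k(n)$-homology and $ku$-homology}\label{connsec}

Let $k(n)$ be connective Morava $K$-theory, with $k(n)_*=\zt[v_n]$.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $k(n)_*(G)$ is the direct sum of a free $\zt[v_n]$-module, whose generators have Poincar\'e polynomial $\Phi(t)$, and a module annihilated by $v_n$, with Poincar\'e polynomial
$$\Bigl(\gb mdt-\Phi(t)\Bigr)\Big/(1+t^q).$$
\end{cor}
\begin{proof}
The finitely generated graded module $k(n)_*(G)$ is a sum of cyclic modules. In the $v_n$-Bockstein spectral sequence, the first page is $H_*G$ and the first differential is dual to $Q_n$. A free summand contributes one $Q_n$-homology class, in the degree of its generator. A summand $\zt[v_n]/(v_n^s)$ contributes two if $s>1$. If $s=1$, it contributes none, and accounts for two classes of $H_*G$, one in the degree of its generator and one $q$ higher. By Theorem \ref{main}, the free summands account for all of the $Q_n$-homology.
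\end{proof}

The basis $\cB$ treats $Q_0$ and $Q_1$ simultaneously, and this leads to a splitting of the kind found in \cite{DW}. For the periodic $K$-ring of $G$, see \cite{PS}. In the following statement, $\pi$ runs over monomials, and $H$ stands for a finite wedge of suspensions of the mod 2 Eilenberg-MacLane spectrum.

\begin{thm}\label{kuthm}
Let $0<d<m$, and localize at $2$. If $m$ is odd, there is an equivalence of $ku$-modules
$$ku\wedge G_+\simeq\bigvee_{\pi\in V_0}\Sigma^{|\pi|}ku\ \vee\bigvee_{\pi\in V_1}\Sigma^{|\pi|}ku\wedge\R P^{m-1}\ \vee\ H.$$
If $m$ is even and $d$ is odd, there is an equivalence of $ku$-modules
$$ku\wedge G_+\simeq\bigvee_{\pi\in V_1}\Sigma^{|\pi|}ku\wedge\R P^{m-1}_+\ \vee\ H.$$
\end{thm}
\begin{proof}
Let $E_1=E[Q_0,Q_1]$ and $s_k=x_1^k+\cdots+x_d^k$. By (\ref{QD}), the elements of $\cB$ with $j>2-\eps$ span a free $E_1$-module $F$. If $m$ is odd, the other elements of $\cB$ are the $\pi\in V_0$ and the $\pi s_k$ with $\pi\in V_1$ and $1\le k<m$. If $m$ is even and $d$ is odd, then every admissible $j$ is odd, and the other elements are the $\pi s_k$ with $\pi\in V_1$ and $0\le k<m$.

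We realize these classes by maps of spectra. Let $\gamma$ be the tautological bundle over $G$. Each $\pi$ lifts to $ku^*(G)$, since $w_{2k}^2$ is the reduction of the $ku$-theory Chern class $c_{2k}(\gamma\otimes\mathbb C)$. Let
$$\tau:\Sigma^\infty G_+\to\Sigma^\infty\R P(\gamma)_+\to\Sigma^\infty\R P^{m-1}_+$$
be the Becker-Gottlieb transfer of the projective bundle, followed by the map which remembers only the line. In cohomology, the transfer multiplies by the Euler class of the tangent bundle along the fibers and then integrates over the fiber (\cite{BG}). Let $x$ generate $H^1\R P^{m-1}$, and put $f(X)=\prod(X+x_k)$. The Euler class is $f'(x)$, and the integral of a polynomial $g(x)$ is $\sum_kg(x_k)/f'(x_k)$. Hence $\tau^*(x^k)=s_k$.

Map $G_+$ to the stated wedge by using the lifts of the $\pi\in V_0$, the products of $\tau$ with the lifts of the $\pi\in V_1$, and an $E_1$-basis for $F$. Extend this to a $ku$-module map on $ku\wedge G_+$. With $A$ the Steenrod algebra, we have $H^*(ku\wedge X)=A\otimes_{E_1}H^*X$. The induced map in cohomology is obtained by applying $A\otimes_{E_1}-$ to a map of $E_1$-modules which takes a basis to $\cB$, and so it is an isomorphism by Theorem \ref{basisthm}. Both spectra are connective and of finite type, so the map is a 2-local equivalence.
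\end{proof}

\end{document}
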